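# The width of nodal arcs of eigenfunctions on the two-dimensional torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain and Rudnick proved that a regular arc in the nodal set of a toral eigenfunction of frequency $\lambda$ has width $O(\lambda^{-1/3+\varepsilon})$. They conjectured the bound $O(\lambda^{-1+\varepsilon})$. We prove the bound $O(\lambda^{-1/2+\varepsilon})$ for every regular arc, and the conjectured bound for every regular arc that avoids the singular points of the nodal set. We also show that arcs violating the conjecture make up a negligible part of the nodal set, and that the full conjecture follows from the Cilleruelo–Granville conjecture on lattice points.

## 1. Introduction

Let
$$\varphi(z)=\sum_{n\in\mathbb Z^2,\ |n|=\lambda}a_ne^{2\pi i n\cdot z}$$
be a nonzero real eigenfunction on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, and put $E=\lambda^2\ge1$. The sum has at most $r_2(E)=\lambda^{o(1)}$ terms.

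Following [BR], a $C^2$ arc $\Gamma$ of length $\ell<1$ is *regular* if, for some $\kappa>0$, its curvature lies strictly between $\kappa$ and $2\kappa$ and $2\kappa\ell<1$. Its *width* $w(\Gamma)$ is the least distance between two parallel supporting lines. One has $w(\Gamma)\asymp\kappa\ell^2$ [BR, §3].

**Width conjecture** [BR, Conjecture 1]. Every regular arc in $\{\varphi=0\}$ satisfies $w(\Gamma)\ll_\varepsilon\lambda^{-1+\varepsilon}$.

### Previous results

To my knowledge, the best previous results are those of Bourgain and Rudnick [BR]:

1. Every regular nodal arc has width $O_\varepsilon(\lambda^{-1/3+\varepsilon})$.
2. Disjoint regular nodal arcs of width greater than $\lambda^{-1/2+\varepsilon}$ have total length $O_\varepsilon(\lambda^{1-\delta})$ for some $\delta=\delta(\varepsilon)>0$. The whole nodal set has length $\asymp\lambda$ [DF].
3. Disjoint regular nodal arcs of width greater than $\lambda^{-1+\varepsilon}$ miss a positive proportion of the nodal set, for large $\lambda$.
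4. The width conjecture holds for almost all $E$, namely those whose lattice points are well separated.

The Cilleruelo–Granville conjecture [CG] asserts that an arc of length $\lambda^{1-\delta}$ on the circle $|n|=\lambda$ contains $O_\delta(1)$ lattice points. It is open even for $\delta=1/2$; see [ZZ]. Assuming it, [BR] replace $1/2$ by $1$ in result 2, which still allows exceptional arcs.

### New results

Let $s(\Gamma)$ be the number of *singular points* on a nodal arc $\Gamma$, that is, points of $\Gamma$ where $\nabla\varphi=0$. Below, $C_0$ is an absolute constant.

**Theorem 1.** *Every regular nodal arc satisfies*
$$w(\Gamma)\le \frac{r_2(E)^{C_0}}{\lambda}\,\min\{\lambda\ell,\ 1+s(\Gamma)\}^{1/2}.$$
*In particular:*

*(a) every regular nodal arc has width $O_\varepsilon(\lambda^{-1/2+\varepsilon})$;*

*(b) every regular nodal arc without singular points has width at most $r_2(E)^{C_0}/\lambda\ll_\varepsilon\lambda^{-1+\varepsilon}$.*

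Thus the width conjecture holds, for every eigenvalue, for all eigenfunctions with nonsingular nodal set. Such eigenfunctions are generic in each eigenspace [BR, §1.2].

**Theorem 2.** *Disjoint regular nodal arcs of width at least $w_0$ have total length at most $r_2(E)^{C_0}(\lambda/w_0)^{1/2}$. For $w_0=\lambda^{-1+\varepsilon}$ this is $\lambda^{1-\varepsilon/2+o(1)}$.*

This contains results 2 and 3, and makes the conditional result of [BR] unconditional.

**Theorem 3.** *Let $0<\delta<1$. Suppose that every arc of length $\lambda^{1-\delta}$ on $|n|=\lambda$ contains at most $B$ lattice points. Then every regular nodal arc has width $O_{\delta,B}(\lambda^{-1+5\delta})$. Hence the Cilleruelo–Granville conjecture implies the width conjecture.*

Finally, Theorem 1(b) is sharp apart from the value of $C_0$.

**Theorem 4.** *If $r_2(E)$ exceeds an absolute constant, some eigenfunction of frequency $\lambda$ has a regular nodal arc without singular points and of width $\gg r_2(E)/\lambda$.*

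I do not prove the width conjecture unconditionally for arcs that pass through many singular points.

### Method

As in [BR], we choose a generic tangent direction and integrate by parts between clusters of frequencies. The new step is to measure all errors in a norm localized to a thin box around the arc. The Helmholtz equation then transports a cluster of any cardinality from the box to the arc, with a loss polynomial in the number of frequencies. This fails only for waves travelling almost along the arc, and such waves force other nodal lines to cross it.

## 2. Exponential sums

An *$N$-sum* is a function $\sum c_\xi e^{i\xi\cdot z}$ on $\mathbb R$ or $\mathbb R^2$ with at most $N$ real frequencies. We write $f_S$ for the part of $f$ with frequencies in $S$. Increasing $N$ if necessary, we assume that it exceeds a large absolute constant.

We write $X\lesssim Y$ or $X=\tilde O(Y)$ if $|X|\le N^CY$ with $C$ absolute. Two parameters will be fixed in turn, $Q=N^{C_1}$ and then $\eta=N^{-C_2}$. The exponents implied in estimates that display $Q$ do not depend on $C_1$. Those in estimates that display $\eta$ do not depend on $C_2$.

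We use the Turán–Nazarov inequality [N]. If $f$ is a sum of at most $n$ exponentials on $\mathbb R$ with real frequencies, $I$ is an interval, and $Z\subset I$ has positive measure, then
$$\sup_I|f|\le (C|I|/|Z|)^{n-1}\sup_Z|f|. \tag{1}$$

The *$d$-chains* of a finite subset of $\mathbb R$ are its maximal runs with consecutive gaps less than $d$. Distinct chains are at distance at least $d$. If the set has at most $N$ points, each chain has diameter at most $Nd$.

Estimates like the next lemma, and the use of powers of the sinc function, are known for sparse Fourier sums; see [Er], [CKPS], [CP].

**Lemma 5.** *Let $f$ be an $N$-sum on $\mathbb R$. Let $M_1$ and $M_\infty$ be the mean and the maximum of $|f|$ on $[-R,R]$.*

*(a) For $|t|\ge R$ we have $|f(t)|\le (b|t|/R)^NM_1$, where $b\ge2$ is absolute.*

*(b) If $S$ is a union of $N^2/R$-chains of the spectrum, then $|f_S(0)|\lesssim M_1$. In particular $|f(0)|\lesssim M_1$.*

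*(c) If the spectrum lies in $[-\Omega,\Omega]$, then $|f(\zeta)|\le2e^{\Omega|\operatorname{Im}\zeta|}M_\infty$ for complex $|\zeta|\le R/N^2$. Also $|f'(0)|\lesssim(\Omega+1/R)M_\infty$.*

*Proof.* Scale so that $R=1$. For (a), apply (1) with $Z=\{t\in[-1,1]:|f(t)|\le2M_1\}$, which has measure at least $1$.

Put $p(t)=\sin(bt)/(bt)$. For (b) it suffices to treat one chain. After a modulation its endpoints are $\pm a$, with $0\le a\le N^3$. Let $d=(N+2)b$ and
$$K(t)=\frac{\sin((a+d)t)}{\pi t}\,p(t)^{N+2}.$$
The Fourier transform of $K$ is the indicator of $[-a-d,a+d]$ convolved with a probability density supported in $[-d,d]$. Since $2d\le N^2$, it equals $1$ on the chain and $0$ at all other frequencies of $f$. So $f_S(0)=\int Kf$. On $[-1,1]$ we have $|K|\lesssim1$. Outside that interval, (a) gives $|Kf|\lesssim t^{-2}M_1$. This proves (b).

For (c), the entire function $fp^N$ has exponential type at most $\Omega+Nb$. By (a) it is bounded by $M_\infty$ on $\mathbb R$. The Phragmén–Lindelöf theorem bounds it by $e^{(\Omega+Nb)|\operatorname{Im}\zeta|}M_\infty$ on $\mathbb C$. For $|\zeta|\le N^{-2}$ we have $e^{Nb|\zeta|}|p(\zeta)|^{-N}\le2$, which gives the first claim. The second follows from Cauchy's estimate on the disc of radius $\min(1/\Omega,N^{-2})$. ∎

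In the plane, write points as $z=(x,y)$ and frequencies as $\xi=(k,m)$. Chains of planar frequencies are always formed using the coordinate $m$. For $H,R>0$ set
$$\rho(z)=\frac{|x|}H+\frac{|y|}R,\qquad \|f\|=\sup_{\mathbb R^2}|f|e^{-\rho}.$$
Lemma 5, applied on horizontal and vertical lines, gives
$$\|f_S\|\lesssim\|f\|\quad\text{if $S$ is a union of $N^2/R$-chains}, \tag{2}$$
$$\|f_x\|\lesssim(\max|k|+1/H)\|f\|,\qquad \|f_y\|\lesssim(\max|m|+1/R)\|f\|. \tag{3}$$
Lemma 5(a), applied on lines through the origin, gives $|f|\le e(b\rho)^N\|f\|$ where $\rho\ge1$. Therefore
$$\text{the supremum defining $\|f\|$ is attained at a point with }\rho\le N^2. \tag{4}$$
For functions of $y$ alone, put $\|f\|_R=\sup|f(y)|e^{-|y|/R}$. The analogues of (2)–(4) hold for this norm.

## 3. The exponent 1/2

Let $0<\sigma\le1$. A finite subset of the unit circle is *$\sigma$-generic*, in given orthonormal coordinates, if its elements satisfy
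$$|k|\ge\sigma,\qquad |m-m'|\ge\sigma|\xi-\xi'|. \tag{5}$$
This requires no separation between the frequencies.

**Lemma 6.** *The following holds with $Q=N^{C_1}$, for a sufficiently large absolute constant $C_1$. Let $f$ be an $N$-sum whose spectrum is a $\sigma$-generic subset of the unit circle, with $|k|\ge\beta$ for every frequency. Suppose that $H=\sigma R$ and $\beta H\ge Q$. Let $g\in C^2[-N^3R,N^3R]$ be real, with*
$$g(0)=g'(0)=0,\qquad |g''|\le\frac{\sigma}{QR}.$$
*Then*
$$\|f\|\lesssim\sup_{|y|\le N^3R}|f(g(y),y)|\,e^{-|y|/R}.$$

*Proof.* Normalize $\|f\|=1$. Call the $Q^{1/4}/R$-chains of the spectrum *blocks*, and the $N^2/R$-chains *cells*. We take $Q^{1/4}\ge N^2$, so each block is a union of cells.

For each block or cell $S$, choose $\xi_S=(k_S,m_S)\in S$ and write $f_S=e^{i\xi_S\cdot z}A_S$. By (2), $\|A_S\|\lesssim1$. By (5), the diameter of $S$ in $k$ is at most $\sigma^{-1}$ times its diameter in $m$. Since $H\le R$, (3) gives
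$$\|\partial_xA_S\|\lesssim Q^{1/4}/H,\qquad\|\Delta A_S\|\lesssim Q^{1/2}/H^2\qquad\text{for blocks}, \tag{6}$$
$$\|\partial_xA_S\|\lesssim 1/H,\qquad\|\partial_yA_S\|\lesssim1/R\qquad\text{for cells}. \tag{7}$$

*Step 1: transport to the line $x=0$.* Some block $F$ has $\|A_F\|\ge1/N$. By (4), this norm is attained at a point $z_0$ with $\rho(z_0)\le N^2$. Move from $z_0$, parallel to $\xi_F$, to a point $(0,y_1)$.

The segment has length at most $N^2H/\beta$. Along it, $|x|/H$ decreases at rate $|k_F|/H\ge1/R$, while $|y|/R$ increases at rate at most $1/R$. So $\rho$ does not increase.

The equation $\Delta f_F+f_F=0$ reads $2i\xi_F\cdot\nabla A_F=-\Delta A_F$. Hence (6) gives
$$|A_F(0,y_1)-A_F(z_0)|\lesssim\frac{Q^{1/2}}{\beta H}e^{\rho(z_0)}\le Q^{-1/2}e^{\rho(z_0)}.$$
For large $C_1$ we conclude that
$$|y_1|\le N^2R,\qquad |A_F(0,y_1)|\ge \frac U{2N},\qquad\text{where }U=e^{|y_1|/R}.$$

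*Step 2: passage to the curve.* By Lemma 5(b), the mean of $|A_F(0,y)|$ over $|y-y_1|\le R$ is $\gtrsim U$. On $J=[y_1-2R,y_1+2R]$ we have $|g|\lesssim H/Q$ and $|g'|\lesssim\sigma/Q$. So (6) gives
$$|A_F(g(y),y)-A_F(0,y)|\lesssim Q^{-3/4}U\qquad(y\in J).$$
Let $0\le\chi\le1$ be a smooth cutoff supported in $J$, equal to $1$ for $|y-y_1|\le R$, with $|\chi'|\ll1/R$. Put $\gamma(y)=(g(y),y)$. For large $C_1$, the Cauchy–Schwarz inequality gives
$$\int\chi\,|f_F\circ\gamma|^2\,dy\gtrsim RU^2. \tag{8}$$

*Step 3: the other blocks.* Let $S\subset F$ and $T\not\subset F$ be cells, and put $\mu=|m_S-m_T|\ge Q^{1/4}/R$. By (5), the phase $\Phi(y)=(\xi_S-\xi_T)\cdot\gamma(y)$ satisfies
$$|\Phi'|\ge\mu/2,\qquad|\Phi''|\le\mu/R\qquad\text{on }J.$$
The amplitude $\chi\cdot(A_S\overline{A_T})\circ\gamma$ is $\tilde O(U^2)$. By (7) and $|g'|\le H/R$, its derivative is $\tilde O(U^2/R)$. One integration by parts gives
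$$\Big|\int\chi\,(f_S\overline{f_T})\circ\gamma\,dy\Big|\lesssim U^2/\mu\le Q^{-1/4}RU^2.$$
Sum over the at most $N^2$ pairs and compare with (8). For large $C_1$,
$$\Big|\int\chi\,(f_F\bar f)\circ\gamma\,dy\Big|\gtrsim RU^2.$$
Since $|f_F\circ\gamma|\lesssim U$ on $J$, it follows that $\max_J|f\circ\gamma|\gtrsim U$. As $e^{|y|/R}\le e^2U$ on $J$, the lemma follows. ∎

From now on $Q$ is fixed, so $Q\lesssim1$.

### Rescaling

Put $\Lambda=2\pi\lambda$ and $u(z)=\varphi(z/\Lambda)$. Let $N$ be the larger of $r_2(E)$ and a large absolute constant. Then $u$ is a $\Lambda\mathbb Z^2$-periodic $N$-sum with spectrum on the unit circle. Since $r_2(E)\ge4$, a bounded power of $N$ is at most a bounded power of $r_2(E)$.

**For the rest of the paper, $\kappa$ and $\ell$ refer to the dilated arc $\Lambda\Gamma$.** Thus
$$\ell<\Lambda,\qquad W:=\kappa\ell^2\asymp\lambda\, w(\Gamma).$$

Let $P$ be a point in the middle half of the arc. Use orthonormal coordinates centred at $P$, with the $y$-axis tangent to the arc. Within arclength $\ell/4$ of $P$, the tangent turns by less than $1/4$. So the arc contains a graph
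$$x=g(y),\quad|y|\le\ell/8,\qquad g(0)=g'(0)=0,\qquad\kappa\le|g''|\le3\kappa. \tag{9}$$

Set $\sigma=\kappa\ell/N^3$. Call $P$ *good* if the spectrum of $u$ is $\sigma$-generic in these coordinates. There are at most $N^2$ conditions in (5), and each excludes a set of tangent directions of measure at most $2\pi\sigma$. The tangent turns monotonically at rate at least $\kappa$, through a total angle less than $1$. So the excluded points have total length at most $2\pi N^2\sigma/\kappa=2\pi\ell/N$. Hence the good points have total length at least $\ell/4$.

Take a good point and put
$$R=\frac{\sigma}{3Q\kappa}=\frac{\ell}{3QN^3}.$$
If $\sigma^2R\ge Q$, then Lemma 6 with $\beta=\sigma$ gives $u\equiv0$, which is false. So $\sigma^2R<Q$. This says that $\kappa^2\ell^3\lesssim1$, or equivalently
$$W^2\lesssim\ell. \tag{10}$$
This is the first bound in Theorem 1, and it proves part (a).

## 4. The structure of a wide arc

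We now show that, along a substantial part of a wide arc, $u$ is close to a multiple of $x\cos(y+\theta)$.

Let $\eta=N^{-C_2}$. We take the absolute constant $C_2$ so large that each of the finitely many errors $\tilde O(\eta)$ below is smaller than any absolute constant required.

**Proposition 7.** *Suppose that*
$$\eta^{-2}W^{-1/2}\le\beta\le\eta. \tag{11}$$
*Put $R=\eta\kappa^{-1/2}$ and $L=\eta\beta^{-2}\ge1/\eta$, and use the coordinates at a good point. Then there are a number $t\in[1-2\beta^2,1-\beta^2]$ and a closed set $Y\subset[-2N^2R,2N^2R]$ of measure $\gtrsim R$ with the following properties.*

*Let $\psi$ be the part of $u$ with $m>t$. For each $y_0\in Y$ there is $a=|a|e^{i\theta}\neq0$ such that, for all complex $x,y$ with $|x|\le\eta$ and $|y-y_0|\le L$,*
$$u(x,y)=2|a|\,x\cos(y+\theta)+\tilde O\big(\eta^2|a|e^{|\operatorname{Im}y|}\big), \tag{12}$$
$$e^{-iy}\psi(x,y)=ax+\tilde O(\eta^2|a|). \tag{13}$$
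*For real $y$ in this range, $g(y)=\tilde O(\eta^2)$. Every zero of $\cos(y+\theta)$ with $|y-y_0|\le L-1$ lies within $\tilde O(\eta)$ of some real $y_*$ for which $(g(y_*),y_*)$ is a singular point.*

*Proof.* By (11), $W\ge\eta^{-6}$. Since $R=\eta\ell W^{-1/2}$, we have $N^3R\le\ell/8$. By (9), $g=\tilde O(\eta^2)$ on $[-N^3R,N^3R]$.

Put $H=\sigma R=\eta W^{1/2}/N^3$. Then $\beta H\ge1/(\eta N^3)$. By (10) and (11), we also have $\beta^2R\ge\eta^{-3}\ell W^{-3/2}\gtrsim\eta^{-3}$. Thus, for large $C_2$,
$$\beta H\ge Q,\qquad\beta^2R\ge N^4. \tag{14}$$
In particular $H,R\ge1$ and $L\le R$.

*Step 1: $u$ is small on the tangent line.* For any part $f$ of $u$, write $f_j(y)=\partial_x^jf(0,y)$. The Helmholtz equation gives $f_{j+2}=-f_j-f_j''$. So (3) yields
$$\|f_j\|_R\le N^{Cj}\big(\|f_0\|_R+\|f_1\|_R\big). \tag{15}$$
On the arc, $0=\sum_{j\ge0}g(y)^ju_j(y)/j!$. Evaluate this at a point $|y|\le N^2R$ where $\|u_0\|_R$ is attained. We obtain
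$$\|u_0\|_R\lesssim\eta^2\big(\|u_0\|_R+\|u_1\|_R\big),$$
and hence $\|u_0\|_R\lesssim\eta^2\|u_1\|_R$. Since $u\not\equiv0$, (15) shows that $u_1\not\equiv0$. Normalize $\|u_1\|_R=1$.

*Step 2: the transversal waves are small.* Choose $t\in[1-2\beta^2,1-\beta^2]$ at distance at least $\beta^2/(4N)$ from all the numbers $|m|$. This is possible because the excluded set has measure at most $\beta^2/2$. Since $u$ is real,
$$u=\psi+\bar\psi+q,$$
where $q$ is the part with $|m|<t$.

By (14), the spectrum of each of the three parts is a union of $N^2/R$-chains. So (2), on the line $x=0$, gives
$$\|\psi_0\|_R+\|q_0\|_R\lesssim\eta^2,\qquad\|\psi_1\|_R\lesssim1.$$
The frequencies of $q$ satisfy $k^2\ge1-|m|\ge\beta^2$. Lemma 6, applied to $q$ and the straight line $x=0$, gives $\|q\|\lesssim\eta^2$. By (3), $\|q_1\|_R\lesssim\eta^2$. It follows that $\|\psi_1\|_R\ge1/3$.

*Step 3: the set $Y$.* Let $\|\psi_1\|_R$ be attained at $y_1$, with $|y_1|\le N^2R$. On $[y_1-R,y_1+R]$, the maximum of $|\psi_1|$ is $\lesssim e^{|y_1|/R}$. By Lemma 5(b), its mean there is $\gtrsim e^{|y_1|/R}$. Let $Y$ be the subset of this interval on which $|\psi_1|$ is at least half its mean. Then $|Y|\gtrsim R$.

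Fix $y_0\in Y$. Put $A(y)=e^{-iy}\psi_1(y)$ and $a=A(y_0)$. Then $|a|\gtrsim e^{|y_0|/R}$.

*Step 4: complex estimates.* Apply Lemma 5(c), centred at $y_0$, on the disc $|y-y_0|\le\beta^{-2}$. This is allowed because $\beta^{-2}\le R/N^2$. The spectra of $u_j$ and $q_1$ lie in $[-1,1]$, and that of $e^{-iy}\psi_j$ lies in $[-2\beta^2,0]$. Using (15), we get on this disc, for $j\ge1$,
$$|u_0|+|q_1|\lesssim\eta^2|a|e^{|\operatorname{Im}y|},\qquad|u_j|\le N^{Cj}|a|e^{|\operatorname{Im}y|},$$
$$|e^{-iy}\psi_0|\lesssim\eta^2|a|,\qquad|e^{-iy}\psi_j|\le N^{Cj}|a|.$$
The Schwarz lemma then gives $A(y)=a+\tilde O(\eta|a|)$ for $|y-y_0|\le L$. Also
$$u_1(y)=e^{iy}A(y)+e^{-iy}\overline{A(\bar y)}+q_1(y).$$
Summing the Taylor series in $x$ proves (12) and (13).

*Step 5: singular points.* By (12) and Cauchy's estimate in $x$,
$$u_x(g(y),y)=2|a|\big(\cos(y+\theta)+\tilde O(\eta)\big)$$
for real $y$ with $|y-y_0|\le L$. So $u_x$ changes sign on the arc within $\tilde O(\eta)$ of each stated zero of the cosine. On the arc $u_y=-g'u_x$, so every zero of $u_x$ there is singular. ∎

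Call the points $(g(y_0),y_0)$, with $y_0\in Y$, *model points*. They lie within arclength $3N^2R$ of the good point used to construct them.

Choose a maximal set of good points that are $10N^2R$-separated in arclength. It has at least $\ell/(80N^2R)$ elements, and the corresponding sets of model points are disjoint. Therefore, under (11),
$$\text{the arc contains a closed set of model points of length }\gtrsim\ell. \tag{16}$$

### End of the proof of Theorem 1

If $W<\eta^{-6}$, then $W\lesssim1$, since $C_2$ is now fixed.

Otherwise (11) holds with $\beta=\eta$. Every model point then lies within arclength $4$ of a singular point of the arc. By (16), $\ell\lesssim s(\Gamma)$, and (10) gives $W^2\lesssim s(\Gamma)$.

In both cases $W^2\lesssim1+s(\Gamma)$. Together with (10), this proves the theorem. ∎

## 5. Proof of Theorem 2

After dilation, all the arcs have $W\ge W_0$, where $W_0\asymp\lambda w_0$. We must show that their total length is $\lesssim\Lambda^2W_0^{-1/2}$. We may assume that there are finitely many arcs.

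The dilated nodal set has length $O(\Lambda^2)$ [DF], which settles the case $W_0<\eta^{-6}$. Otherwise put $\beta=\eta^{-2}W_0^{-1/2}$. Then (11) holds for every arc. By (16), it suffices to bound the total length of the model points.

To each model point $z_0$ assign one of the two coordinate vectors $\mathbf e$ of the torus, chosen so that its local $x$-component satisfies $|e_1|\ge1/\sqrt2$. For complex $|\zeta|\le\eta/2$, (13) shows that the value of $e^{-iy}\psi$ at $z_0+\zeta\mathbf e$ is
$$ae_1\zeta+\tilde O(\eta^2|a|).$$
Thus $\psi(z_0+\zeta\mathbf e)$ is not identically zero. By Rouché's theorem it has a zero with $|\zeta|<\eta/2$.

Here $\psi=u_S$, where $S$ is the intersection of the spectrum with a circular arc of diameter at most $4\beta$. There are at most $N^2$ such sets $S$.

Fix a closed geodesic $\{z+\zeta\mathbf e\}$ of the dilated torus. On it, $u_S$ is an exponential times a polynomial in $e^{i\zeta/\lambda}$ of degree at most $4\beta\lambda$. Unless it vanishes identically, it therefore has at most $4\beta\lambda$ complex zeros modulo $\Lambda$. So the model points on this geodesic that are assigned to $\mathbf e$ lie in at most $4N^2\beta\lambda$ intervals of length $\eta$.

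Discard the finitely many geodesics in direction $\mathbf e$ on which $u\equiv0$. On any other geodesic, $u$ has $O(N\log N)$ zeros in each interval of length $2$. Indeed, let $f$ be its restriction, with the interval parametrized by $[-1,1]$. Lemma 5(a) and (c) give
$$\max_{|\zeta|\le5}|f|\le2e^5(5bN^2)^N\max_{[-1,1]}|f|,$$
and the claim follows from Jensen's formula, centred at a point where the last maximum is attained.

So almost every geodesic in direction $\mathbf e$ contains $\lesssim\beta\lambda$ model points assigned to $\mathbf e$. At these points the arc makes an angle of at least $\pi/4-1/4$ with $\mathbf e$. Integrate over the parallel geodesics and add the two directions. The total length of the model points is
$$\lesssim\Lambda\beta\lambda\lesssim\Lambda^2W_0^{-1/2}.\qquad∎$$

## 6. Proof of Theorem 3

We use the singular points to continue a wide arc holomorphically. In the complex domain we can isolate $\psi$ and show that it is exponentially small on the arc. The idea of isolating frequencies by moving into the complex domain appears in [BR2].

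The contradiction will come from the next lemma. For an exponential sum $\psi$, let $\bar\psi$ be the exponential sum equal to its complex conjugate on $\mathbb R^2$. Put
$$V=\psi_x\partial_y-\psi_y\partial_x,\qquad\mathcal K=\psi_{xx}\psi_y^2-2\psi_{xy}\psi_x\psi_y+\psi_{yy}\psi_x^2.$$

**Lemma 8.** *For each $B$ there are $D,r,C$ with the following property. Let $\psi=\sum_{j=1}^Bc_je^{i\xi_j\cdot z}$, where $|c_j|\le1$, $|\xi_j|=1$ and $m_j\ge1/2$. Then, at every real point,*
$$|\mathcal K|^r\le C\sum_{j=0}^D|V^j\bar\psi|.$$

*Proof.* By translation we may work at $0$. The parameters $(\operatorname{Re}c_j,\operatorname{Im}c_j,\xi_j)$ range over a compact semialgebraic set; the $\xi_j$ need not be distinct. The quantities $\mathcal K(0)$ and $V^j\bar\psi(0)$ are polynomials in these parameters.

By Hilbert's basis theorem, there is $D$ such that the vanishing of $V^j\bar\psi(0)$ for $j\le D$ implies its vanishing for all $j$.

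Łojasiewicz's inequality [BCR, Corollary 2.6.7] states that if $f_1,f_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $f_1$ vanishes wherever $f_2$ does, then $|f_1|^r\le C|f_2|$ for some $r,C$. So it suffices to prove that $\mathcal K(0)=0$ whenever all the $V^j\bar\psi(0)$ vanish.

This is clear if $\nabla\psi(0)=0$. Otherwise let $\gamma$ be the germ of the complex integral curve of $V$ with $\gamma(0)=0$. Then $\bar\psi$ vanishes on $\gamma$. So does $\psi$, because $\psi(0)=0$ and $V\psi=0$. If $\gamma$ lies in a complex line, then $\mathcal K(0)=0$. Suppose that it does not.

Let $v_1,\dots,v_n$ be a $\mathbb Z$-basis of the group $G$ generated by the frequencies. The power series $f_j=iv_j\cdot\gamma$ have no constant term. They are linearly independent over $\mathbb Q$, since $\gamma$ lies in no line. For such series, Ax's theorem [A] states that
$$\operatorname{trdeg}_{\mathbb C}\mathbb C(f_1,\dots,f_n,e^{f_1},\dots,e^{f_n})\ge n+1.$$
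The $f_j$ are linear combinations of two functions. So the $e^{f_j}$ generate a field of transcendence degree at least $n-1$.

The exponential sums with spectrum in $G$ form a Laurent polynomial ring in $n$ variables. Those vanishing on $\gamma$ form a nonzero prime ideal, which has height one by the preceding bound. The ring is a unique factorization domain, so this ideal has a single generator $p$. Then $p$ divides both $\psi$ and $\bar\psi$.

Consider Newton polygons, meaning convex hulls of spectra in $\mathbb R^2$. They add under multiplication. Suppose the polygon of $p$ is two-dimensional. Then each of its outward edge normals is also an outward edge normal for both $\psi$ and $\bar\psi$.

The polygon of $\psi$ is inscribed in the open upper half circle, so at most one of its outward edge normals has second coordinate $\le0$. Likewise, at most one for $\bar\psi$ has second coordinate $\ge0$. The polygon of $p$ would then have at most two edges, which is impossible.

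So the spectrum of $p$ is collinear. Hence $p(z)=e^{i\xi\cdot z}p_0(v\cdot z)$, with $v\ne0$ and $p_0$ a nonzero entire function. As $p$ vanishes on $\gamma$, the function $v\cdot\gamma$ is constant. Thus $\gamma$ lies in a line, a contradiction. ∎

*Proof of Theorem 3.* We may take $\lambda$ large in terms of $\delta$ and $B$. Suppose that $W\ge\lambda^{5\delta}$, and use the coordinates at a good point. Recall that $N$ and $1/\eta$ are $\lambda^{o(1)}$.

The frequencies with $1-m<\lambda^{-3\delta}$ lie on an arc of the unit circle of length $O(\lambda^{-3\delta/2})$. By hypothesis there are at most $B$ of them. Put $\nu=\delta/(B+1)$. For some $j\in\{0,\dots,B\}$, with $\beta^2=\lambda^{-4\delta+j\nu}$, no frequency has $1-m\in[\beta^2,\beta^2\lambda^\nu)$.

This $\beta$ satisfies (11). Apply Proposition 7, fix $y_0\in Y$, and normalize $|a|=1$. Then $\psi$ has at most $B$ terms, and
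$$1-m\ge\beta^2\lambda^\nu\quad\text{for every frequency of }u-\psi. \tag{17}$$

By (12) and (13), $|u|$ and $|\psi|$ are at most $1$ on the real disc of radius $\eta$ about $(0,y_0)$. Apply (1) on lines through its centre, out to distance $\Lambda$. This bounds $u$ and $\psi$ on the whole torus, and so bounds their Fourier coefficients. Those of $u$ are at most $(C\Lambda/\eta)^N=\exp(\lambda^{o(1)})$. Those of $\psi$ are at most $(C\Lambda/\eta)^B\le\lambda^{2B}$.

*Step 1: holomorphic continuation.* For $|X|\le1$ and $|y-y_0|\le L$, put
$$v(X,y)=\frac{u(\eta X,y)}{2\eta}=X\cos(y+\theta)+\tilde O(\eta e^{|\operatorname{Im}y|}).$$
Let $\mathcal D$ be the disc $|y-y_0|<L/2$. At distance greater than $1/10$ from the zeros of the cosine, $|\cos(y+\theta)|\gg e^{|\operatorname{Im}y|}$. For such $y\in\mathcal D$, Rouché's theorem shows that $v(\cdot,y)$ has exactly one zero $G(y)$ in $|X|<1$. It is simple, so $G$ is holomorphic. For real $y$ in this set, $\eta G(y)=g(y)$.

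Now take a zero of the cosine within $1/10$ of $\mathcal D$. Proposition 7 supplies a point $(X_*,y_*)$ at which $v$ and $\nabla v$ vanish, with $X_*=\tilde O(\eta)$ and $y_*$ within $\tilde O(\eta)$ of that zero. For a suitable sign, the function
$$v(X,y)\mp(X-X_*)\sin(y-y_*)$$
is $\tilde O(\eta)$ on the bidisc of radius $1/2$ about this point, and vanishes to second order at its centre. By the Schwarz lemma,
$$\tau^{-2}v(X_*+s\tau,\ y_*+\tau)=\pm s\,\frac{\sin\tau}{\tau}+\tilde O(\eta)\qquad(|s|\le1,\ |\tau|<1/2),$$
and the left side is holomorphic.

By Rouché's theorem it has a unique zero $s(\tau)$ in $|s|<1$, and $s(\tau)$ is holomorphic. By uniqueness, $X_*+\tau s(\tau)$ agrees with $G(y_*+\tau)$ where both are defined. Therefore $G$ extends holomorphically to all of $\mathcal D$, with
$$|G|<1,\qquad u(\eta G(y),y)=0.$$

*Step 2: $\psi$ is exponentially small on the arc.* Put $h(y)=\psi(\eta G(y),y)$. By (13), $|e^{-iy}h|\le1$ on $\mathcal D$.

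We also have $h(y)=-(u-\psi)(\eta G(y),y)$. So, where $\operatorname{Im}y\le-L/6$, (17) and the coefficient bound give
$$|e^{-iy}h(y)|\le\exp\big(\lambda^{o(1)}-\beta^2\lambda^\nu L/6\big)=\exp\big(\lambda^{o(1)}-\eta\lambda^\nu/6\big).$$
This region contains a third of the circle $|y-y_0|=L/3$. The two-constants theorem now gives
$$|e^{-iy}h(y)|\le\exp(-\lambda^{\nu/2})\qquad(|y-y_0|\le L/6).$$

Call a quantity *negligible* if it is smaller than every fixed power of $1/\lambda$ for large $\lambda$. Choose a real $y_2$ with $|y_2-y_0|\le2$ and $|\cos(y_2+\theta)|=1$. For real $y$ near $y_2$ we have $\eta G=g$. By Cauchy's estimates, for each fixed $j\ge0$, the derivative $h^{(j)}(y_2)$ is negligible and $g^{(j)}(y_2)=O_j(1)$.

*Step 3: the contradiction.* Let $\gamma(y)=(g(y),y)$. For every smooth function $f$, near $y_2$,
$$(Vf)\circ\gamma=(\psi_x\circ\gamma)\,(f\circ\gamma)'-h'\,(f_x\circ\gamma).$$
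All partial derivatives of $\psi$ are $O_B(\lambda^{2B})$ on $\mathbb R^2$, and $\bar\psi\circ\gamma=\bar h$. By induction on $j$, each fixed derivative of $(V^j\bar\psi)\circ\gamma$ at $y_2$ is negligible. Lemma 8, applied to $\lambda^{-2B}\psi$, shows that $\mathcal K(\gamma(y_2))$ is negligible.

On the other hand, along $\gamma$ we have
$$h'=\psi_xg'+\psi_y,\qquad h''=\psi_{xx}g'^2+2\psi_{xy}g'+\psi_{yy}+\psi_xg''.$$
So at $\gamma(y_2)$, $\mathcal K$ differs from $-\psi_x^3g''$ by a negligible amount. By (13) and Cauchy's estimate, $|\psi_x|\ge1/2$ there. Also $|g''|\ge\kappa=W/\ell^2\ge\Lambda^{-2}$. Hence $\mathcal K(\gamma(y_2))$ is not negligible.

This contradiction shows that $W<\lambda^{5\delta}$, as required. ∎

## 7. Proof of Theorem 4

We approximate the Bessel function $J_0(|z|)$ on a disc of radius comparable to $N=r_2(E)$.

Let $n=\lfloor(N-1)/2\rfloor$. Choose $2n+1$ of the lattice points, and divide them by $\lambda$ to get unit vectors $\xi_j$. Write $\zeta_j$ for the corresponding complex numbers. The Vandermonde system
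$$\mu_k:=\sum_jc_j\zeta_j^k=\delta_{k0}\qquad(|k|\le n)$$
has a unique solution. By uniqueness the $c_j$ are real. Define $\mu_k$ by the same sum for all $k$, so that $\mu_{-k}=\overline{\mu_k}$.

For $k>n$, let $p$ be the polynomial of degree at most $2n$ that interpolates $\zeta^{k+n}$ at the $\zeta_j$. Then $\mu_k$ is the coefficient of $\zeta^n$ in $p$. With $\Pi(\zeta)=\prod_j(\zeta-\zeta_j)$, Hermite's formula gives
$$\zeta^{k+n}-p(\zeta)=\frac1{2\pi i}\oint_{|s|=3}\frac{\Pi(\zeta)\,s^{k+n}}{\Pi(s)(s-\zeta)}\,ds.$$
For $|\zeta|=1$ and $|s|=3$ we have $|\Pi(\zeta)|\le2^{2n+1}\le|\Pi(s)|$. Hence
$$|\mu_k|\le1+\tfrac32\,3^{k+n}\le9^k.$$

Put $u(z)=\sum_jc_j\cos(\xi_j\cdot z)$. The Jacobi–Anger expansion and the bound $|J_k(r)|\le(r/2)^k/k!$ give
$$|u(z)-J_0(|z|)|\le2\sum_{k>n}\frac{(9|z|/2)^k}{k!}\ll e^{-n}\qquad(|z|\le n/100).$$
The difference solves the Helmholtz equation. By interior estimates, its first and second derivatives are also $O(e^{-n})$ for $|z|\le n/150$.

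For large $n$, $J_0$ has a zero $r_0\in[n/300,n/200]$, and $|J_0'(r_0)|\gg n^{-1/2}$. By the implicit function theorem, $u$ has a closed nonsingular nodal curve near $|z|=r_0$, with curvature $(1+o(1))/r_0$.

A subarc of length $r_0/2$ satisfies the two curvature conditions with $\kappa=2/(3r_0)$, and has $W=r_0/6\gg N$. Return to $\mathbb T^2$ by setting $\varphi(z)=u(\Lambda z)$. The arc now has length less than $1$, because $N\le4\lambda+2$. It is therefore regular, and its width is $\gg N/\lambda$. ∎
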